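\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\ol}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\pr}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}

\begin{document}

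\title[Coleman's conjecture over function fields]{Coleman's conjecture and the Euler systems of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Euler systems for the multiplicative group, in every positive rank, over every global function field. They are all multiples of the Rubin--Stark system exactly when the degrees of the split places have no common factor. In particular, the analogue of Coleman's conjecture on circular distributions holds for rank 1 Drinfeld modules if and only if the place at infinity has degree 1.
\end{abstract}

\maketitle

\section{Introduction}

Coleman proved that every norm-compatible sequence in a Lubin--Tate tower comes from a single power series \cite{col}. Bars and Longhi developed this theory for rank 1 Drinfeld modules, with a view to cyclotomic units and Iwasawa theory \cite{balo}. In 1989 Coleman proposed a global counterpart: a norm-compatible family in all the cyclotomic fields should, up to torsion, be obtained from the numbers $1-\zeta$ by a single element of the integral completed group ring. For a general number field this has become the Scarcity Conjecture of Bullach, Burns, Daoud and Seo \cite{bbds} (see also \cite{bdss}). It predicts that Euler systems for $\mathbb G_m$, subject to some auxiliary conditions, are multiples of the Rubin--Stark system, and it is strictly finer than the equivariant Tamagawa number conjecture for $\mathbb G_m$.

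The main evidence is in rank one. Coleman's conjecture over $\Q$ is the subject of \cite{bds}. In \cite{bbds} the Scarcity Conjecture is proved over $\Q$ and over imaginary quadratic fields, under $\mu$-vanishing hypotheses and after inverting some primes. Related results on $p$-adic Euler systems are in \cite{sak} and \cite{rig}.\\

Here we solve the problem for all global function fields, in all positive ranks and without inverting any prime. Let $F$ have constant field $\F_q$ of characteristic $p$. Let $V$ be a set of $r\geq1$ places of $F$, which play the role of the archimedean ones, and let $\G$ be the Galois group of the maximal abelian extension split at $V$. Our main result (Theorem \ref{main}) is that the module $\ES$ of Euler systems of rank $r$ lies in an exact sequence
$$0\longrightarrow\Z[[\G]]\xrightarrow{\ \rho\,\mapsto\,\rho\eps\ }\ES\longrightarrow\prod_{\ell\neq p}\Z_\ell^{\,\gcd(d,f_\ell)-1}\longrightarrow0\,.$$
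Here $\eps$ is the Rubin--Stark system, $d$ is the greatest common divisor of the degrees of the places in $V$, and $f_\ell$ is the order of $q$ modulo $\ell$ (modulo $4$ if $\ell=2$). Thus scarcity holds when $d=1$, and otherwise the quotient is uncountable. For $r=1$ this decides Coleman's conjecture for the torsion points of sign-normalized Drinfeld modules (Theorem \ref{colconj}).

The arguments over number fields use $\Z_\ell$-extensions. In our setting there are none for $\ell\neq p$, since $V$ must split. We replace them by limits of finite extensions, patched as in \cite{tw}. The use of an ultrafilter for this is due to Scholze \cite{sch} and was brought to Euler systems by Sweeting \cite{swe}; auxiliary tame extensions were used to avoid trivial zeroes in \cite{wiles}. Our choice of primes follows Thaine, Kolyvagin and Rubin (see \cite{rubin}). The one deep input is Burns' leading term theorem, through two of its consequences recalled in Theorem \ref{bks}. The central step is Proposition \ref{key}: local reciprocity symbols at auxiliary places deform a presentation of the class group into a generic matrix, and two coprime minors of that matrix rule out denominators.\\

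The paper is organized as follows. Definitions and known results are collected in \S\ref{setting}. The patched towers are built in \S\ref{towers} and used in \S\ref{integrality} to show that the ratio of an Euler system to $\eps$ is integral away from the characters of the constant field. The classification is completed in \S\ref{class}.

\section{Setting}\label{setting}

We keep the notation $F,q,p,V,r,d,\G$ of the introduction. For a place $v$, $q_v$ is the order of its residue field, $\ol_v\subset F_v$ is the completed local ring and $\Fr_v$ is the Frobenius. Let $A$ be the ring of functions regular outside $V$ and $h$ its class number.

\subsection{Fields and units}
Let $\G^0\subset\G$ be the subgroup fixing the constants, so that $\Delta:=\G/\G^0$ is cyclic of order $d$. Characters of $\G$ have finite order, and those trivial on $\G^0$ are called \emph{constant}. We write $E_\chi$ for the field cut out by $\chi$ and $e_\chi$ for its idempotent.

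A \emph{level} is a pair $(E,S)$, where $E/F$ is a finite abelian extension split at $V$, and $S$ is a finite non-empty set of places outside $V$ containing those ramified in $E$. Put $G_E:=\Gal(E/F)$, let $G_E^0$ be the image of $\G^0$, and put $\Z[[\G]]:=\varprojlim\Z[G_E]$ (likewise for other coefficients). For a $G_E$-module $M$ we write $M^*:=\Hom_{G_E}(M,\Z[G_E])$. Exterior powers are taken over the group ring, and $\bigwedge^kM^*$ is paired with $\bigwedge^kM$ by the determinant.

Let $U_{E,S}$ be the group of $(V\cup S)$-units of $E$. For a place $t\notin V\cup S$, let $U_{E,S,t}$ be the subgroup of units congruent to $1$ above $t$; it is torsion-free. Let $\Cl_{E,S,t}$ be the ray class group modulo $t$ of the $(V\cup S)$-integers of $E$. The element
$$\delta_t:=1-q_t\Fr_t^{-1}$$
maps $U_{E,S}$ into $U_{E,S,t}$. The $\delta_t$ generate the annihilator $\Ann(\mu_E)$ of the roots of unity \cite[IV, Lemme 1.1]{tate}.

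\subsection{Euler systems}
Define the lattice
$$\LL_{E,S}:=\Big\{c\in\Q\otimes\textstyle\bigwedge^rU_{E,S}\ :\ \Ann(\mu_E)\,\varphi(c)\subset\Z[G_E]\ \text{ for all }\varphi\in\bigwedge^rU_{E,S}^*\Big\}.$$
It contains Rubin's lattice \cite{rs} and the analogue of the lattice used in \cite{bbds}. An \emph{Euler system} is a family $c_{E,S}\in\LL_{E,S}$ such that, whenever $E\subset E'$ and $S\subset S'$,
\begin{equation}\label{dist}
\Nm_{E'/E}\,c_{E',S'}=\prod_{v\in S'-S}(1-\Fr_v^{-1})\,c_{E,S}\,.
\end{equation}
The norm is applied to each factor of the exterior power. Euler systems form a $\Z[[\G]]$-module $\ES$.

\subsection{Review of Stark elements}
The Stickelberger element is
$$\Theta_{E,S}:=\sum_\chi L_S(0,\chi^{-1})e_\chi\in\Q[G_E],$$
where only the Euler factors in $S$ are removed. If $v$ splits in $E$, choose a place $\tilde v$ above it (compatibly in $E$ for $v\in V$) and put $\Ord_v(u):=\sum_g\ord_{\tilde v}(g^{-1}u)\,g$.

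Let $W$ be a finite set of places outside $V\cup S$ which split in $E$. One has $\chi(\Theta_{E,S})\neq0$ exactly when the $\chi$-component of $U_{E,S\cup W}$ has dimension $r+|W|$. For $\chi\neq1$ this means that $\chi$ is non-trivial on the decomposition group of each $v\in S$, and for $\chi=1$ it means $|S|=1$. The \emph{Rubin--Stark element} $\eps^W_{E,S}\in\Q\otimes\bigwedge^{r+|W|}U_{E,S\cup W}$ is the unique element supported on these characters such that
\begin{equation}\label{stark}
\Big(\bigwedge_{v\in V\cup W}\Ord_v\Big)(\eps^W_{E,S})=\Theta_{E,S}\,.
\end{equation}
In particular, contracting $\eps^{W\cup\{v\}}_{E,S}$ with $\Ord_v$ gives $\pm\eps^W_{E,S}$. We omit $W$ when it is empty. The $\eps_{E,S}$ satisfy \eqref{dist} \cite[Proposition 6.1]{rs}.

Let $E\subset E'$ and $H=\Gal(E'/E)$. A functional $\varphi'$ on units of $E'$ induces a functional $\varphi$ on units of $E$, through the identification $\Z[G_{E'}]^H=\Z[G_E]$ which sends $\sum_{g\in H}g$ to $1$. We call $\varphi'$ a \emph{lift} of $\varphi$. The image of $\varphi'(u)$ in $\Z[G_E]$ is then $\varphi(\Nm_{E'/E}u)$.

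\begin{thm}[Burns; Burns--Kurihara--Sano]\label{bks}
Let $(E,S)$ and $W$ be as above, $n=|W|$ and $t\notin V\cup S\cup W$.
\begin{enumerate}
\item The values $\varphi(\delta_t\eps^W_{E,S})$, for $\varphi\in\bigwedge^{r+n}U^*_{E,S\cup W,t}$, form the ideal $\Fitt^{r+n}(\mathcal S)$ of $\Z[G_E]$, for a module $\mathcal S$ in an exact sequence
$$0\to\Cl_{E,S\cup W,t}\to\mathcal S\to X_{V\cup S\cup W}\to0\,.$$
Here $X_\Sigma$ is the group of divisors of $E$ above $\Sigma$ whose coefficients sum to $0$.
\item Let $(E',S\cup W)$ be a level with $E\subset E'$, and let $I$ be the kernel of $\Z[G_{E'}]\to\Z[G_E]$. For $v\in W$ put
$$\Rec_v(u):=\sum_{g\in G_E}\big(\rec_{\tilde v}(g^{-1}u)-1\big)\,g\in I/I^2,$$
where $\rec_{\tilde v}$ is the local reciprocity map. If $\varphi'\in\bigwedge^rU^*_{E',S\cup W,t}$ lifts $\varphi$, then $\varphi'(\delta_t\eps_{E',S\cup W})\in I^n$ and
$$\varphi'(\delta_t\eps_{E',S\cup W})\equiv\pm\Big(\varphi\wedge\bigwedge_{v\in W}\Rec_v\Big)(\delta_t\eps^W_{E,S})\mod I^{n+1}.$$
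\end{enumerate}
\end{thm}

In (2), each $\Rec_v$ is written as a combination of $\Z[G_E]$-valued functionals with coefficients in $I/I^2$, and the product is expanded. See \cite[Theorem 1.5]{bks} for (1) and \cite[Corollary 1.2 and \S5]{bks} for (2), which goes back to \cite{burns07}. Both rest on \cite{burns11}. By (1), $\eps\in\ES$.

\subsection{Evaluators and the ratio}
An \emph{evaluator} at $(E,S)$ is a map $\Psi=\delta_t^{r+1}\varphi$ with $\varphi\in\bigwedge^rU^*_{E,S,t}$.

\begin{lem}\label{eval}
An evaluator maps $\LL_{E,S}$ into $\Z[G_E]$. If $E\subset E'$, $S\subset S'$ and $t\notin S'$, there is an evaluator $\Psi'$ at $(E',S')$ such that, for all $c\in\ES$, the image of $\Psi'(c_{E',S'})$ in $\Z[G_E]$ is $\prod_{v\in S'-S}(1-\Fr_v^{-1})\Psi(c_{E,S})$.
\end{lem}

\begin{proof}
We have $\delta_tU^*_{E,S,t}\subset U^*_{E,S}$ and $\delta_t\in\Ann(\mu_E)$, whence the first claim. The quotient $U_{E',S',t}/U_{E,S,t}$ is torsion-free, because $U_{E',S',t}$ is. Since $M^*\simeq\Hom_\Z(M,\Z)$ by taking the coefficient of $1$, every functional has a lift. Now use \eqref{dist}.
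\end{proof}

The next lemma corresponds to the uniformisation theorem of \cite{bbds}.

\begin{lem}\label{ratio}
For $c\in\ES$ there is $\rho\in\Q[[\G]]$ such that $e_\chi c_{E,S}=e_\chi\rho\,\eps_{E,S}$, except possibly when $\chi=1$ and $|S|=1$.
\end{lem}

\begin{proof}
The norm to $E_\chi$ is bijective on $\chi$-components, so we may take $E=E_\chi$. If $\chi=1$ and $|S|\geq2$, both sides vanish by \eqref{dist}. For $\chi\neq1$ choose a level $(E_\chi,S_\chi)$ such that $|S_\chi|\geq2$ and $\chi$ is non-trivial on the decomposition group of every $v\in S_\chi$. There $e_\chi\eps$ spans the $\chi$-component, so $e_\chi c=\rho(\chi)e_\chi\eps$ for a unique number $\rho(\chi)$. By \eqref{dist} the same equality holds for $S\cup S_\chi$. It then holds for $S$, since the Euler factors in $S_\chi-S$ do not vanish at $\chi$. Put $\rho(1)=0$. The function $\rho$ commutes with Galois conjugation, so it comes from $\Q[[\G]]$.
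\end{proof}

\section{Patched towers}\label{towers}

In this section and the next we fix $c\in\ES$, its ratio $\rho$, a level $(E,S)$ and a prime $\ell$, which may be $p$. Let $\ol$ be the ring of integers of $\Q_\ell(\mu_{|G_E|})$.

\subsection{Auxiliary characters}
For $N\geq1$, let $B_N\subset F^\times/F^{\times\ell^N}$ be the finite group of classes whose valuations outside $V$ are divisible by $\ell^N$. If $\ell\neq p$, identify $\mu_{\ell^N}$ with $\Z/\ell^N$ and write $\langle\tau,u\rangle:=\tau(u^{1/\ell^N})/u^{1/\ell^N}$ for the Kummer pairing, where $\tau$ fixes $u$ and $\mu_{\ell^N}$. The field $F(\mu_{\ell^N},B_N^{1/\ell^N})$ is unramified outside $V$.

\begin{lem}\label{cft}
\begin{enumerate}
\item Let $Q$ be a finite set of places outside $V$, and let $\theta_v:\ol_v^\times\to\Z/\ell^N$ $(v\in Q)$ be continuous characters whose sum kills $B_N$. Then the $\theta_v$ are the restrictions of a character $\psi:\G\to\Z/\ell^N$ unramified outside $Q$.
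\item Let $K\subset F_v$ be finite over $F$, and let $D\subset K^\times/K^{\times\ell^N}$ be a finite group of classes of units of $F_v$. If $\ell=p$, every character $D\to\Z/\ell^N$ extends to a continuous surjection $\theta_v:\ol_v^\times\to\Z/\ell^N$. If $\ell\neq p$ and the Frobenius $\tau$ over $F_v$ fixes $\mu_{\ell^N}$, the same is true of the character $\langle\tau,\cdot\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), consider the id\`ele class group modulo $\ell^N$-th powers and modulo $\prod_{v\in V}F_v^\times$. The kernel of the map from $\prod_{v\notin V}\ol_v^\times/\ell^N$ to this group is the image of $B_N$, and its image is open. Since $\Z/\ell^N$ is self-injective, $\sum\theta_v$ extends.

In (2), for $\ell\neq p$ take the power residue symbol. For $\ell=p$, the group $D$ injects into $\ol_v^\times/p^N$ because $F_v/K$ is separable, so an extension $\theta$ exists. The characters of $\ol_v^\times/p^N$ form a free $\Z/p^N$-module of infinite rank. Hence some surjective $\theta'$ kills $D$, and one of $\theta$, $\theta+\theta'$ is surjective.
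\end{proof}

\subsection{Limits}\label{limits}
A \emph{tower} consists, for every $N$, of characters $\psi_1,\dots,\psi_s:\G\to\Z/\ell^N$ and disjoint sets $Q_1,\dots,Q_s$ of places of degree $>N$. We require that $\psi_i$ be surjective on the inertia group of each place of $Q_i$ and unramified elsewhere. The numbers $s$ and $|Q_i|\in\{1,2\}$ do not depend on $N$.

For $F\subset K\subset E$, let $K_N$ be the compositum of $K$ and the fields cut out by the $\psi_i$. For large $N$ its group is $\Gamma_N=G_K\times(\Z/\ell^N)^s$. Sending $1+T_i$ to the generator of the $i$-th factor makes $\ol[\Gamma_N]$ a quotient of the compact ring
$$R_K:=\Lambda[G_K],\qquad\Lambda:=\ol[[T_1,\dots,T_s]].$$
Fix a non-principal ultrafilter on the positive integers. A sequence $x_N\in\ol[\Gamma_N]$ then has a limit in $R_K$: lift the $x_N$ and take the limit along the ultrafilter. This does not depend on the lifts, respects sums and products, and depends only on the $x_N$ modulo $\ell^N$.\\

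\noindent{\em Caveat.} From now on, places, functionals and group elements are chosen for each large $N$, and the index $N$ is mostly suppressed. ``Bounded'' means bounded independently of $N$.\\

A \emph{pair} for the tower is a limit $(x,y)=\lim(\Psi(c),\Psi(\eps))\in R_K^2$. Here $K$ is any field as above, and the $\Psi$ are evaluators, with coefficients in $\ol$, at levels $(K_N,S_N)$ with $|S_N|\geq2$. A character $\chi$ of $G_K$ gives a map $\chi:R_K\to\Lambda$. Lemmata \ref{ratio} and \ref{eval} yield:
\begin{itemize}
\item[(P1)] Two pairs with the same $K$ satisfy $xy'=x'y$. Two pairs whose fields contain $E_\chi$ satisfy $\chi(x)\chi(y')=\chi(x')\chi(y)$.
\item[(P2)] Enlarge the tower by characters ramified at a set $Q$ of new places, different from $t$ and outside $S_N$. Then $(x,y)$ lifts to a pair for the larger tower. When the new variables are set to $0$, this lift becomes $(x,y)\cdot\lim\prod_{v\in Q}(1-\Fr_v^{-1})$.
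\end{itemize}

\subsection{Our tower}
Choose generators $g_1,\dots,g_s$ of $G_E^0$, with $s\geq2$.

\begin{lem}\label{tower}
There is a tower such that $\Fr_v=g_i$ in $G_E$ for $v\in Q_i$, and such that $\lim\psi_i(\Fr_v)\in\Z_\ell$ is non-zero for all $v\in S\cup\bigcup_{j\neq i}Q_j$.
\end{lem}

\begin{proof}
Suppose $\psi_1,\dots,\psi_{i-1}$ have been chosen, and put $Z:=S\cup\bigcup_{j<i}Q_j$. For $z\in Z$ let $a_z\in A$ generate $z^h$. Let $D$ be generated by $B_N$ and the $a_z$. The character $\nu:=\sum_{z\in Z}\ord_z$ of $D$ kills $B_N$, and $\nu(a_z)=h$. Choose $\tau\in\Gal(F^{sep}/F)$ fixing all constants and inducing $g_i$. After multiplying it by inertia elements at the $Q_j$, we have $\psi_j(\tau)=1$ for $j<i$.

If $\ell=p$, choose $v$ by Tchebotarev with Frobenius $\tau$ on the fields constructed so far. Let $\theta_v$ extend $-\nu$ and put $Q_i=\{v\}$. Lemma \ref{cft} gives $\psi_i$, and global reciprocity for $a_z$ gives $h\,\psi_i(\Fr_z)=h$.

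If $\ell\neq p$, a product $\kappa_0$ of inertia elements at $Z$ satisfies $\langle\kappa_0,\cdot\rangle=\nu$. Let $\kappa$ be the commutator of a lift of the Frobenius of $\overline\F_q/\F_q$ with $\kappa_0$. Then $\kappa$ is trivial on abelian extensions of $F$, and $\langle\kappa,\cdot\rangle=(q-1)\nu$. Choose $v,v'$ with Frobenius $\tau,\tau\kappa$ in a sufficiently large finite extension. Let $\theta_v$ and $\theta_{v'}$ extend $\langle\tau,\cdot\rangle$ and $-\langle\tau\kappa,\cdot\rangle$. Their sum on $D$ is $-(q-1)\nu$. So Lemma \ref{cft} gives $\psi_i$ with $Q_i=\{v,v'\}$, and $h\,\psi_i(\Fr_z)=(q-1)h$.
\end{proof}

We fix such a tower.

\begin{lem}\label{rhochi}
Let $\chi$ be a non-constant character of $G_E$. There is a pair with $\chi(y)\neq0$, so that $\rho_\chi:=\chi(x)/\chi(y)$ is a well-defined element of the fraction field of $\Lambda$. If $\rho_\chi\in\Lambda$, then $\rho_\chi(0)=\rho(\chi)$.
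\end{lem}

\begin{proof}
Choose $i$ with $\chi(g_i)\neq1$, and an evaluator at $(E_\chi,S_\chi)$ with $\chi(\Psi(\eps))\neq0$. Lift it by (P2), first to the tower $\psi_i$ and then to the whole tower. After applying $\chi$, the Euler factors of the first step are $1-\chi(g_i)^{-1}$. Those of the second are $1-\chi(g_j)^{-1}(1+T_i)^{-k}$ with $k\in\Z_\ell-\{0\}$. None of them is zero, so $\chi(y)\neq0$. For the last claim, restrict $\chi(x)=\rho_\chi\chi(y)$ to the $T_i$-axis and then to the origin, cancelling the Euler factors each time.
\end{proof}

\section{Integrality of the ratio}\label{integrality}

Let $F\subset K\subset E$, put $R:=R_K$, and let $S_N$ be the set of places ramified in $K_N$.

\begin{prop}\label{key}
Let $\bb$ be a prime ideal of $R$ such that:
\begin{enumerate}
\item[(a)] $\sigma^2-1\notin\bb$ for one of the elements $\sigma=1+T_i$;
\item[(b)] each $v\in S_N$ has an element $g_v$ in its decomposition group with $\lim g_v-1\notin\bb$.
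\end{enumerate}
Then there is $\tilde\rho\in R_\bb$ with $\chi(\tilde\rho)=\rho_\chi$ for all non-constant characters $\chi$ of $G_K$ whose kernel in $R$ is contained in $\bb$.
\end{prop}

\begin{proof}
We view $\sigma$ also as an element of $\Gamma_N$. Lift it to an inertia element $\tilde\sigma\in\Gal(F^{sep}/F)$ at a place of $Q_i$. If $\ell\neq p$, then $\tilde\sigma$ fixes $\mu_{\ell^N}$ and $B_N^{1/\ell^N}$. All places chosen below are distinct, lie outside $V\cup S_N$ and have degree $>N$.\\

\noindent 1. {\em The class group.} Choose a place $t$, with Frobenius $\tilde\sigma$ on $K_N(\mu_{\ell^N})$ if $\ell\neq p$. Then $\lim\delta_t$ is $1-\sigma^{-1}$ if $\ell\neq p$ and a unit if $\ell=p$. In both cases it is not in $\bb$.

We claim that $\mathcal C:=\Cl_{K_N,S_N,t}\otimes\Z_\ell$ has a bounded number of generators over $\Z_\ell[\Gamma_N]$. The modulus $t$ contributes a cyclic module. By Nakayama's lemma it is therefore enough to bound the rank of $\Gal(M/K_N)$, where $M/K_N$ is an unramified elementary abelian $\ell$-extension, split at $V$ and central over $K$. This rank is at most
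$$\dim H^1(\Gal(M/K),\F_\ell)+\dim H^2((\Z/\ell^N)^s,\F_\ell).$$
The second term is bounded. So is the first: $\Gal(M/K)^{ab}$ has at most $2s[K:F]$ non-trivial inertia groups, all cyclic, and modulo these it is a quotient of the $V$-class group of $K$.

Hence there is a set $Z=\{z_1,\dots,z_m\}$ of places split in $K_N$, with $m\geq1$ independent of $N$, such that the $\tilde z_i$ generate $\mathcal C$. Put
$$U:=U_{K_N,S_N\cup Z,t}\,,\qquad\eps_1:=\delta_t\,\eps^Z_{K_N,S_N}\,.$$

\noindent 2. {\em Claim: there are $\varphi_1,\dots,\varphi_{r+m}\in U^*$ with $\beta:=\lim(\varphi_1\wedge\dots\wedge\varphi_{r+m})(\eps_1)\notin\bb$.}

The group $\Cl_{K_N,S_N\cup Z,t}$ has order prime to $\ell$, and $X_{V\cup S_N\cup Z}$ is the sum of $X_{S_N}$ and a free module of rank $r+m$. By Theorem \ref{bks}(1), the values $(\varphi_1\wedge\dots\wedge\varphi_{r+m})(\eps_1)$ generate the ideal $\Fitt^0(X_{S_N}\otimes\ol)$.

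The group $\Gamma_N$ and its subgroups are abelian with a bounded number of generators, so their homology in degrees $\leq2$, with coefficients in a residue field of $\ol[\Gamma_N]$, has bounded dimension. Let $\Gamma_{N,v}$ be the decomposition groups. The sequence
$$0\to X_{S_N}\to\bigoplus_{v\in S_N}\Z[\Gamma_N/\Gamma_{N,v}]\to\Z\to0$$
then shows that $X_{S_N}\otimes\ol$ has a presentation of bounded size. So the Fitting ideal has a bounded number of generators. Since $\ol[\Gamma_N]$ is a product of boundedly many local rings, boundedly many of the above values generate it. It also contains a bounded power of $\prod_v(g_v-1)$, because this product kills $X_{S_N}$. Pass to the limit and use (b).\\

\noindent 3. {\em New characters.} Choose a place $v_0$ with Frobenius $\tilde\sigma$ in a sufficiently large extension. Lemma \ref{cft} gives $\psi_0:\G\to\Z/\ell^N$ totally ramified at $v_0$ and unramified elsewhere. We shall find a set $W$ of $n$ places, with $n$ independent of $N$, such that each $v\in W$ splits in $K_N$, satisfies $\psi_0(\Fr_v)=1$, and comes with:
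\begin{itemize}
\item a character $\psi_v:\G\to\Z/\ell^N$ totally ramified at $v$ and unramified elsewhere;
\item a functional $a_v\in U^*_{K_N,S_N\cup Z\cup W,t}$ which is congruent modulo $\ell^N$ to the map $u\mapsto\sum_g\psi_v(\rec_{\tilde v}(g^{-1}u))\,g$;
\item a vector $b_v\in\Z_\ell[\Gamma_N]^m$ with $\tilde v=\sum_ib_{v,i}\tilde z_i$ in $\mathcal C$.
\end{itemize}
Moreover, writing $\mathbf e_i$ for the standard basis vectors, we shall have for all $i,j$
\begin{equation}\label{span}
\delta_t(\sigma^2-1)^3\;\mathbf e_i\otimes\varphi_j\ \in\ \sum_{v\in W}\Z_\ell[\Gamma_N]\;b_v\otimes a_v|_U\pmod{\ell^N}.
\end{equation}

We treat each $(i,j)$ separately. Let $\lambda(u)$ be the coefficient of $1$ in $\varphi_j(\delta_tu)$, for $u\in U_{K_N,S_N\cup Z}$. Extend it to a homomorphism $\lambda:K_N^\times\to\Z$, which is possible since the quotient is free. The condition $\psi_0(\Fr_v)=1$ can always be met by multiplying a prescribed Frobenius by an inertia element at $v_0$, since the other fields which occur are unramified there.

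If $\ell=p$, choose $\tilde v$ in the class of $\tilde z_i$. Apply Lemma \ref{cft} to the group generated by $U$ and $B_N$ and to the character $u\mapsto\lambda(u^{\sigma-1})$, which kills $B_N$. Then $b_v\otimes a_v|_U\equiv(\sigma-1)\delta_t\,\mathbf e_i\otimes\varphi_j$.

Let $\ell\neq p$, and let $\mathcal H$ be the absolute Galois group of $K_N(\mu_{\ell^N},B_N^{1/\ell^N})$. For $\tau\in\mathcal H$ let $b(\tau)\in\mathcal C$ be its class under the Artin map, and define $a(\tau)\in U^*/\ell^N$ by $a(\tau)(u):=\sum_g\langle\tau,g^{-1}u\rangle g$. These are homomorphisms, and
$$b(\tilde\sigma\tau\tilde\sigma^{-1})=\sigma\,b(\tau),\qquad a(\tilde\sigma\tau\tilde\sigma^{-1})=\sigma^{-1}a(\tau).$$
By Tchebotarev and Lemma \ref{cft}, each $\tau\in\mathcal H$ gives a place $v$ and a character $\psi_v$ such that $\tilde v$ has class $b(\tau)$ and $a_v|_U\equiv a(\tau)$.

The commutator of $\tilde\sigma$ with any element fixing $K_N$ lies in $\mathcal H$. This gives $\tau\in\mathcal H$ with $b(\tau)=(\sigma-1)\tilde z_i$. By Hilbert 90 for the constant fields, an element of $K_N^\times$ which is an $\ell^N$-th power in $K_N(\mu_{\ell^N})$ is a constant times an $\ell^N$-th power. So $\lambda$ kills it modulo $\ell^N$, and by Kummer theory $\lambda\equiv\langle\tau_0,\cdot\rangle$ for some $\tau_0$. The commutator $\tau'$ of $\tilde\sigma$ and $\tau_0$ has $a(\tau')=(\sigma^{-1}-1)\delta_t\varphi_j$.

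Put $a=a(\tau)$, $a'=a(\tau')$, $b=(\sigma-1)\mathbf e_i$, and let $b'$ be a vector representing $b(\tau')$. Four places attached to $\tau$, $\tau'$, $\tau\tau'$ and $\tilde\sigma\tau\tilde\sigma^{-1}\tau'$ give the tensors
$$b\otimes a,\quad b'\otimes a',\quad(b+b')\otimes(a+a'),\quad(\sigma b+b')\otimes(\sigma^{-1}a+a').$$
Their span contains $b\otimes a'+b'\otimes a$ and $\sigma\,b\otimes a'+\sigma^{-1}b'\otimes a$, hence also $(\sigma-\sigma^{-1})\,b\otimes a'$. This proves \eqref{span}.\\

\noindent 4. {\em Leading terms.} Enlarge the tower by $\psi_0$ and the $\psi_v$, with variables $Y$ and $Y_v$. By the definition of $b_v$,
$$U_{K_N,S_N\cup Z\cup W,t}\otimes\Z_\ell=(U\otimes\Z_\ell)\oplus\bigoplus_{v\in W}\Z_\ell[\Gamma_N]\,u_v\,,$$
where $u_v$ has divisor $\tilde v-\sum_ib_{v,i}\tilde z_i$ outside $V\cup S_N$. Extend the $\varphi_j$ by $\varphi_j(u_v)=0$. By \eqref{stark},
$$\omega:=\eps_1\wedge\bigwedge_{v\in W}u_v=\pm\,\delta_t\,\eps^{Z\cup W}_{K_N,S_N}\,.$$
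For a subset $J\subset\{1,\dots,r+m\}$ with $r$ elements, restrict $\varphi_J:=\bigwedge_{j\in J}\varphi_j$ to $U_{K_N,S_N\cup W,t}$. Lift it to the larger tower, with set of places $S_N\cup\{v_0\}\cup W$. This gives a pair $(x_J,y_J)$ in $R[[Y,(Y_v)]]$.

By Theorem \ref{bks}(2), $y_J$ has no terms of degree $<n$ in the new variables. Its part of degree $n$ is
\begin{equation}\label{lead}
\pm\lim\ \delta_t^{\,r}(1-\sigma^{-1})\Big(\varphi_J\wedge\bigwedge_i\Ord_{z_i}\wedge\bigwedge_{v\in W}\Rec_v\Big)(\omega),
\end{equation}
where $1-\sigma^{-1}$ is the Euler factor at $v_0$ and
$$\Rec_v=\Big(Y+\sum_{v'\neq v}\psi_{v'}(\Fr_v)Y_{v'}\Big)\Ord_v+\,Y_v\,a_v\,.$$

Each character component of $\omega$ is zero or lies in a top exterior power, and the value of $\bigwedge_j\varphi_j\wedge\bigwedge_v\Ord_v$ on $\omega$ tends to $\beta\in R_\bb^\times$. So Cramer's rule lets us compute \eqref{lead} in $R_\bb$ using the $\varphi_j$ and the $\Ord_v$ as coordinates. The $\varphi_j$-coordinate of a functional $\mu$ is $\beta^{-1}\lim(\varphi_1\wedge\dots\wedge\mu\wedge\dots\wedge\varphi_{r+m})(\eps_1)$, with $\mu$ in position $j$. Its $\Ord_v$-coordinate is $\lim\mu(u_v)$.

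Let $\mathbf M$ and $\mathbf a$ be the matrices whose rows are the $\varphi$-coordinates of the $\Ord_{z_i}$ and of the $a_v$. Let $\mathbf b$ have columns $\lim b_v$. Substitute $Y_v=YX_v$, and let $\mathbf X$ be the diagonal matrix of the $X_v$. Up to a unit of $R_\bb$, \eqref{lead} becomes
$$Y^n\det\begin{pmatrix}\mathbf 1_J&0\\ \mathbf M&-\mathbf b\\ \mathbf X\mathbf a&\mathbf C\end{pmatrix}
=Y^n\,\det\mathbf C\,\det\begin{pmatrix}\mathbf 1_J\\ \mathbf M+\mathbf b\,\mathbf C^{-1}\mathbf X\,\mathbf a\end{pmatrix}.$$
Here $\mathbf 1_J$ consists of the rows of the identity indexed by $J$, and $\mathbf C$ is congruent to the identity modulo the $X_v$.\\

\noindent 5. {\em Two coprime minors.} The linear part of $\mathbf b\,\mathbf C^{-1}\mathbf X\,\mathbf a$ is $\sum_vX_v\,b_v\otimes a_v$. By \eqref{span} and (a), it maps $R_\bb^n$ onto the module of $m\times(r+m)$ matrices. Let $\xi,\xi'$ be two variables. By successive approximation we can choose $X_v\in R_\bb[[\xi,\xi']]$, without constant term, so that $\mathbf b\,\mathbf C^{-1}\mathbf X\,\mathbf a$ has entries $\xi$ in the positions $(i,i)$, $\xi'$ in the positions $(i,i+1)$, and $0$ elsewhere. The substitution $Y_v=YX_v$ now defines a homomorphism
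$$R[[Y,(Y_v)]]\longrightarrow\mathcal R:=R_\bb[[Y,\xi,\xi']].$$

Since $r\geq1$, we can take for $J$ and $J'$ the complements of $\{1,\dots,m\}$ and $\{2,\dots,m+1\}$. The images of the two pairs have the form $(x,Y^ny)$ and $(x',Y^ny')$. Modulo $Y$ and up to units, $y$ and $y'$ are polynomials
$$\xi^m+(\text{terms of degree}<m),\qquad\xi'^{\,m}+(\text{terms of degree}<m).$$
These are non-zero and coprime over the residue field $k$ of $R_\bb$. So either one of $y,y'$ is a unit, or they form a regular sequence in $k[[Y,\xi,\xi']]$ and hence, by flatness, in $\mathcal R$. By (P1) we have $xy'=x'y$. In both cases it follows that
$$x=\rho'y\quad\text{for some }\rho'\in\mathcal R.$$

\noindent 6. {\em Descent.} Let $\tilde\rho\in R_\bb$ be the coefficient of $Y^n$ in $\rho'(Y,0,0)$, and let $\chi$ be as in the statement. Lift the pair of Lemma \ref{rhochi} to a pair $(x_0,y_0)$ for the tower enlarged by $\psi_0$. Lift this in turn to a pair $(x_1,y_1)$ for the tower of step 4.

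The ring $\chi(\mathcal R)$ is a domain in which $\chi(y)\neq0$. So (P1) gives $Y^n\chi(x_1)=\chi(\rho')\chi(y_1)$ there. Put $\xi=\xi'=0$, which makes all $Y_v$ zero, and cancel the Euler factor $(1-(1+Y)^{-1})^n$. We get
$$Y^n\chi(x_0)=\chi(\rho'(Y,0,0))\,\chi(y_0).$$
At $Y=0$, the pair $(x_0,y_0)$ is $1-\sigma^{-1}$ times the pair of Lemma \ref{rhochi}. Therefore $\chi(x_0)/\chi(y_0)$ is a power series in $Y$ over the fraction field of $\Lambda$, with constant term $\rho_\chi$. Comparing the coefficients of $Y^n$ gives $\chi(\tilde\rho)=\rho_\chi$.
\end{proof}

Let $e^0\in\Q[[\G]]$ be the idempotent whose image in $\Q[G_E]$ is the average over $G_E^0$.

\begin{cor}\label{integral}
The image of $\rho$ in $\Q[G_E]$ lies in $\Z_\ell[G_E]+e^0\Q_\ell[G_E]$.
\end{cor}

\begin{proof}
Let $\overline R$ be the quotient of $R_E$ by $\sum_{g\in G_E^0}g$. It is a free $\Lambda$-module, and the non-constant characters identify $\overline R[1/\ell]$ with a product of copies of $\Lambda[1/\ell]$. We show that $(\rho_\chi)_\chi\in\overline R$. By freeness it is enough to do so after localizing at each height one prime $\qq$ of $\Lambda$.

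Suppose $\ell\notin\qq$. We need $\rho_\chi\in\Lambda_\qq$ for each $\chi$. Apply Proposition \ref{key} to $K=E_\chi$ and $\bb=\chi^{-1}(\qq)$. Condition (a) holds because $(1+T_1)^2-1$ and $(1+T_2)^2-1$ are coprime. In (b), for $v$ ramified in $E_\chi$ take an inertia element with $\chi(g_v)\neq1$. For $v\in Q_i$ take $1+T_i$, unless $\qq=(T_i)$. In that case a Frobenius element works, by Lemma \ref{tower} and because $s\geq2$.

Suppose $\ell\in\qq$. Apply Proposition \ref{key} to $K=E$ and to each prime $\bb$ above $\qq$. Here $R/\bb$ is a power series ring in the $T_i$ over a finite field. So (a) holds, and Frobenius elements satisfy (b) by Lemma \ref{tower}. Thus $(\rho_\chi)_\chi$ lies in the localization of $\overline R_\qq$ at each maximal ideal.

Now put $T_1=\dots=T_s=0$ and use Lemma \ref{rhochi}. This proves the claim after tensoring with $\ol$, which suffices.
\end{proof}

\section{The classification}\label{class}

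\subsection{The main theorem}
Recall that for $\ell\neq p$ we denote by $f_\ell$ the order of $q$ modulo $\ell'$, where $\ell'=\ell$ for odd $\ell$ and $\ell'=4$ for $\ell=2$.

\begin{thm}\label{main}
Every Euler system is $\rho\eps$ for a unique $\rho\in\Q[[\G]]$, and there is an exact sequence of abelian groups
$$0\longrightarrow\Z[[\G]]\xrightarrow{\ \rho\,\mapsto\,\rho\eps\ }\ES\longrightarrow\prod_{\ell\neq p}\Z_\ell^{\,\gcd(d,f_\ell)-1}\longrightarrow0\,.$$
The group $\G^0$ acts trivially on the quotient. In particular, $\ES=\Z[[\G]]\,\eps$ if and only if $d=1$.
\end{thm}

\begin{proof}
Let $c\in\ES$ and let $\rho$ be as in Lemma \ref{ratio}. Identify $e^0\Q_\ell[[\G]]$ with $\Q_\ell[\Delta]$. We shall use the following remark: an element of $\Z_\ell[G_E]\cap e^0\Q_\ell[G_E]$ is a multiple of $\sum_{g\in G^0_E}g$, so its value at any character is divisible by $|G_E^0|$.\\

\noindent 1. By Corollary \ref{integral} and compactness, for every $\ell$ we can write
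$$\rho=\alpha_\ell+x_\ell,\qquad\alpha_\ell\in\Z_\ell[[\G]],\quad x_\ell\in\Q_\ell[\Delta].$$
By Lemma \ref{cft}, every power of $\ell$ divides some $|G_E^0|$. So the remark shows that this decomposition is unique.\\

\noindent 2. {\em The trivial character.} For $v\notin V$ write $c_{F,\{v\}}=\rho_v\,\eps_{F,\{v\}}$ with $\rho_v\in\Q$. Choose an evaluator at $(F,\{v\})$ with $y:=\Psi(\eps)\neq0$. By Lemma \ref{cft} there is a level $(E,\{v\})$ with $p^N$ dividing $|G_E^0|$; lift $\Psi$ to $\Psi'$ there. The remark applies to $\Psi'(c)-\alpha_p\Psi'(\eps)$, so $p^N$ divides $(\rho_v-\alpha_p(1))y$ for all $N$. Hence $\rho_v$ does not depend on $v$.

We redefine $\rho(1)$ to be this common value, which only changes the $x_\ell$. Then $c=\rho\eps$ at all levels. Since $e_\chi\eps\neq0$ for every $\chi$, this $\rho$ is unique.\\

\noindent 3. {\em The exact sequence.} Let $\mathcal E_\ell$ be the set of $x\in\Q_\ell[\Delta]$ such that $x\,\eps_{E,S}\in\LL_{E,S}\otimes\Z_\ell$ at all levels. The map $c\mapsto(x_\ell)_\ell$ goes from $\ES$ to $\prod_\ell\mathcal E_\ell$, and its kernel is $\Z[[\G]]\eps$.

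Finitely many levels detect all the characters of $\Delta$. So there is a positive integer which multiplies $\mathcal E_\ell$ into $\Z_\ell[\Delta]$ for every $\ell$. Thus $\mathcal E_\ell$ is free of finite rank. Moreover, given $(x_\ell)\in\prod\mathcal E_\ell$ and $E$, the image of $x_\ell$ lies in $\Z_\ell[G_E]$ for almost all $\ell$. The elements of $\Q[G_E]$ congruent to $x_\ell$ modulo $\Z_\ell[G_E]$ for all $\ell$ therefore form a coset of $\Z[G_E]$. These cosets form a countable inverse system with surjective transition maps. An element $\rho$ of the limit gives an Euler system $\rho\eps$ with image $(x_\ell)$.\\

\noindent 4. {\em The rank of $\mathcal E_\ell$.} It is the number of constant characters $\chi$ for which $e_\chi\eps$ has bounded $\ell$-adic denominators.

Let $\chi=1$ and fix $t$. For each $N$, Lemma \ref{cft} gives a level $(E,\{v\})$ with $v\neq t$ and $\ell^N$ dividing $|G_E|$. By Theorem \ref{bks}(1), some evaluator at $(F,\{v\})$ takes on $\eps$ the value $y=(1-q_t)^r|\Cl_{F,\{v\},t}|$. This divides a non-zero integer independent of $v$. A lift of the evaluator maps $e_1\eps_{E,\{v\}}$ to $ye_1$, so the denominators are unbounded.

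Let $\chi\neq1$ and put $P_S:=\prod_{v\in S}(1-\chi(\Fr_v)^{-1})$. By \eqref{stark}, $e_\chi\eps_{E_\chi,S}=P_S\,\eta_\chi$ for a fixed non-zero $\eta_\chi$ in the $\chi$-component of the $r$-th exterior power of the $V$-units of $E_\chi$. So for $E\supset E_\chi$ and $\varphi\in\bigwedge^rU^*_{E,S}$, the number $\chi(\varphi(\eps_{E,S}))$ is $P_S$ times an element of a fixed fractional ideal. Now fix $z$ with $\chi(\Fr_z)\neq1$, and an evaluator at $(E_\chi,\{z\})$ which is non-zero on $\eta_\chi$. Its lifts give $P_S$ times a fixed non-zero constant, whenever $z\in S$ and $t\notin S$. The question is thus whether $P_S/|G_E|$ has bounded $\ell$-adic denominators.
\begin{itemize}
\item If $\ell=p$, it does not: take $S=\{z\}$ and use Lemma \ref{cft}.
\item Let $\ell\neq p$ and suppose the order of $\chi$ does not divide $f_\ell$. Infinitely many places $v$ have degree $\equiv f_\ell\bmod df_\ell$, and they satisfy $q_v\equiv1\bmod\ell'$ and $\chi(\Fr_v)\neq1$. Let $S$ consist of $z$ and $k$ such places. By Lemma \ref{cft}(1), $|G_E|$ can be made divisible by $\ell'^{\,k}$ up to a bounded factor. Each factor of $P_S$ has valuation at most $1/(\ell-1)$, which is less than that of $\ell'$. So the denominators are unbounded.
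\item Let $\ell\neq p$ and suppose the order of $\chi$ divides $f_\ell$. If $P_S\neq0$, then $q_v\not\equiv1\bmod\ell'$ for all $v\in S$. For odd $\ell$, all inertia groups then have order prime to $\ell$. For $\ell=2$, their $2$-parts have order at most $2$, while $\chi$ is quadratic and $P_S=2^{|S|}$. In both cases the $\ell$-part of $|G_E|$ divides $hP_S$, so the denominators are bounded.
\end{itemize}
Hence $\mathcal E_p=0$, and $\mathcal E_\ell$ has rank $\gcd(d,f_\ell)-1$ for $\ell\neq p$. Finally, $d$ divides $f_\ell$ for infinitely many $\ell$, by Zsigmondy's theorem. So the quotient vanishes only when $d=1$.
\end{proof}

\begin{cor}
For any $d$, the Euler systems with values in the $\LL_{E,S}\otimes\Z_p$ form a free $\Z_p[[\G]]$-module with basis $\eps$. The map $\bigwedge_{v\in V}\Ord_v$ identifies them with the multiples of the Stickelberger system $(\Theta_{E,S})$.
\end{cor}

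\begin{proof}
Lemma \ref{ratio}, \S\S\ref{towers}--\ref{integrality} for $\ell=p$, and steps 1 and 2 above apply unchanged with $\Q_p$ in place of $\Q$. We have seen that $\mathcal E_p=0$. The second claim follows from \eqref{stark}.
\end{proof}

\subsection{Rank 1 Drinfeld modules}
Let $V=\{\infty\}$, so that $d=\deg\infty$, and fix a sign function. For a non-zero proper ideal $\m$ of $A$, let $H_\m$ be the narrow ray class field. It is generated over the normalizing field $H^+$ by the $\m$-torsion of a sign-normalized rank 1 Drinfeld module. The decomposition group $D_\infty\simeq\F_{q^d}^\times$ of $\infty$ acts on torsion points through constants, and its fixed field is the ray class field split at $\infty$. By Hayes \cite{hayes}, the Stark element of this fixed field, with $S$ the support of $\m$, is the class in $\Q\otimes H_\m^\times$ of a generator $\lambda_\m$ of the $\m$-torsion of a suitable normalized module.

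A \emph{distribution} is a family $c_\m\in H_\m^\times$ such that, for every prime $\pr$,
$$\Nm_{H_{\m\pr}/H_\m}c_{\m\pr}=\begin{cases}c_\m&\text{if }\pr\mid\m,\\ c_\m^{\,1-\Fr_\pr^{-1}}&\text{otherwise.}\end{cases}$$
Call it \emph{cyclotomic} if there is $\rho\in\Z[[\G]]$ such that $c_\m=\lambda_\m^{\,\rho}$ up to roots of unity, for all $\m$.

\begin{thm}\label{colconj}
Every distribution is cyclotomic if and only if $\deg\infty=1$. In particular Coleman's conjecture holds for the Carlitz module, for every $q$.
\end{thm}

\begin{proof}
Let $d=1$ and let $(c_\m)$ be a distribution. Suppose $\qq\neq\pr$ are primes with $\pr\mid\m$. A generator of $\qq^h$ has infinite order in $A_\pr^\times$, so the residue degrees above $\qq$ in $H_{\m\pr^k}/H_\m$ are unbounded. Since $c_\m$ is a norm from all these fields, it is a unit above $\qq$. Thus $c_\m$ is a unit at all finite places, unless $\m$ is a power of a prime $\qq$. In that case its only finite zeroes and poles lie above $\qq$, and these places are totally ramified over $H^+$.

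As $D_\infty\subset\Gal(H_\m/H^+)$, the divisor of $c_\m$ is fixed by $D_\infty$. So $c_\m^{\,j-1}\in\F_q^\times$ for $j\in D_\infty$. It follows that $c_\m^{\,q-1}$ and all the $c_\m^{\,g-1}$, $g\in\Gal(H_\m/F)$, are fixed by $D_\infty$. For a level $(E,S)$, choose $\m$ with support $S$ and $E\subset H_\m^{D_\infty}$. Let $c_{E,S}$ be the norm from $H_\m^{D_\infty}$ to $E$ of the class of $c_\m$ in $\Q\otimes H_\m^\times$. Since $\Ann(\mu_E)$ is generated by $q-1$ and the $g-1$, this is an Euler system. Theorem \ref{main} shows that $(c_\m)$ is cyclotomic.

Let $d>1$ and $w:=q^d-1$. Choose $c\in\ES$ outside $\Z[[\G]]\eps$. Each $wc_{E,S}$ is the class of a unit, whose $w$-th power does not depend on the representative. These powers satisfy \eqref{dist} exactly and give a distribution. It is not cyclotomic, because $\ES/\Z[[\G]]\eps$ is torsion-free.
\end{proof}

\end{document}
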